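# Normal subgroups of the quasi-isometry groups of Euclidean spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all normal subgroups of the quasi-isometry group of the real line. They correspond to ideals of displacement functions. In every dimension $n\ne4$ we also find the abelianization and the maximal normal subgroups of $QI^+(\mathbb R^n)$. This group is perfect unless $n=2$. In the plane its abelianization records spiralling, and it has no simple quotient.

## 1. Introduction

The quasi-isometries of a metric space, taken up to bounded distance, form a group. For Euclidean space this group is very large and has many interesting subgroups [Sa, MS], but little is known about its quotients. Chakraborty [Ch] pointed out that the lattice of normal subgroups had not been studied even for the line. Since then, Ye and Zhao [YZ] have shown that the maps with sublinear displacement form a proper normal subgroup $H$, whose quotient was studied in [BC]. Bhowmik, Das and Rajeevsarathy [BDR] found, in every dimension, the normal subgroups $H_\alpha$ of maps with displacement $O(|x|^\alpha)$, $0<\alpha<1$. These results provide examples. In this article we prove converse statements, which say what an arbitrary normal subgroup must contain.

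Let $\mathcal B$ be the group of orientation preserving bi-Lipschitz homeomorphisms of $\mathbb R^n$. The group $G=QI^+(\mathbb R^n)$ is the quotient of $\mathcal B$ by the maps whose *displacement* $d_f(x)=|f(x)-x|$ is bounded.

A *gauge* is a non-negative Lipschitz function on $\mathbb R^n$. An *ideal* is a set $\mathfrak a$ of gauges that contains the constants and is closed under sums, passage to smaller gauges, and precomposition with elements of $\mathcal B$. We put
$$G_{\mathfrak a}=\{f\in G: d_f\in\mathfrak a\}.$$
Our first result is the complete answer for the line.

**Theorem 1.1.** *For $n=1$, the map $\mathfrak a\mapsto G_{\mathfrak a}$ is an inclusion preserving bijection from the ideals onto the normal subgroups of $QI^+(\mathbb R)$.*

The normal subgroups of $QI(\mathbb R)$ and $QI(\mathbb R_+)$ can be read off from this (Remark 3.1). The statement is analogous to Calkin's description of ideals of operators by sequence spaces [Ca].

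In any dimension, the *level* $\mathfrak a(N)$ of a normal subgroup $N$ is the ideal of gauges bounded by a sum $C+d_{f_1}+\dots+d_{f_m}$ with $f_j\in N$. Call an ideal *regular* if, for every $\varepsilon>0$, each of its gauges is bounded by an $\varepsilon$-Lipschitz gauge of the ideal. The ideals defining $H$ and $H_\alpha$ are regular.

**Theorem 1.2.** *For every $n$, if a normal subgroup $N$ of $G$ has regular level, then $N=G_{\mathfrak a(N)}$.*

For instance, $H_\alpha$ is the normal closure of any one map with displacement comparable to $|x|^\alpha$ at infinity.

For maps with linear displacement, topology enters and the plane is exceptional. Let $V$ be the real vector space of sequences with bounded increments, modulo bounded sequences. If $f\in\mathcal B$ fixes the origin of $\mathbb R^2=\mathbb C$, let $\theta_f$ be a continuous branch of $\arg(f(z)/z)$ on $\mathbb C\setminus\{0\}$.

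**Theorem 1.3.** *The group $QI^+(\mathbb R^n)$ is perfect for $n=1$, $n=3$ and $n\ge5$. For $n=2$, the map $\Theta(f)=(\theta_f(2^k))_{k\ge0}$ induces an isomorphism from its abelianization onto $V$.*

The spiralling invariant has a precedent: Abe, Fukui and Miura [AFM] showed that the first homology of Lipschitz homeomorphisms of $\mathbb C$ fixing the origin has continuous moduli. Theorem 1.3 says that spiralling is the only abelian invariant of a planar quasi-isometry.

A *scale ideal* is a family $\mathcal S$ of subsets of $\mathbb N$ that contains the finite sets and is closed under subsets, finite unions and shifts by $\pm1$. It is *proper* if $\mathbb N\notin\mathcal S$. For a gauge $d$, put
$$S(d,\varepsilon)=\Big\{k\in\mathbb N:\max_{2^k\le|x|\le2^{k+1}}d(x)>\varepsilon2^k\Big\}.$$
Let $G_{\mathcal S}$ consist of those $f$ for which $S(d_f,\varepsilon)\in\mathcal S$ for all $\varepsilon>0$.

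**Corollary 1.4.** *For $n=3$ and $n\ge5$, the maximal normal subgroups of $QI^+(\mathbb R^n)$ are exactly the groups $G_{\mathcal S}$, with $\mathcal S$ a maximal proper scale ideal. The same holds for $QI(\mathbb R_+)$. The group $QI^+(\mathbb R^2)$ has no maximal normal subgroup.*

Two questions remain open. For $n\ge2$ we do not determine the whole lattice of normal subgroups, and we do not know whether $QI^+(\mathbb R^4)$ is perfect.

The proofs split a map into finitely many factors, each of which performs infinitely many local moves at once. The moves are sorted into rounds by coloring a graph that records which of them interfere. This device is used by Tukia and Väisälä [TV] for approximation, and by Fossas and Parlier [FP] for flips of triangulations. We combine it with Sullivan's Lipschitz version [Su] of the Edwards–Kirby deformation theorem [EK], and with the commutator arguments of Anderson [An] and Mather [Ma]. Arguments of this kind describe the normal subgroups of other homeomorphism groups [Gi, Sc]. The difficulty here is that moves of unboundedly many sizes must be carried out together, with uniform distortion.

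**Organization.** Section 2 contains the results we quote and a criterion for a map to lie in a normal subgroup. Theorems 1.1 and 1.2 are proved in Section 3, Theorem 1.3 in Section 4, and Corollary 1.4 in Section 5.

## 2. Setup and preliminary results

We write $[a,b]=aba^{-1}b^{-1}$ and $\mathbb N=\{0,1,2,\dots\}$. For a ball or cube $B$, the concentric dilate by $\lambda$ is $\lambda B$. A map is *supported in* a set if it is the identity outside that set. We use the same letter for an element of $\mathcal B$ and for its class in $G$.

The description of $G$ in the introduction rests on the following known fact. See [Sa] for $n=1$, and [Pe] or [X, §14] in general.

**Theorem 2.1.** *Every quasi-isometry of $\mathbb R^n$ is at bounded distance from a bi-Lipschitz homeomorphism.*

We also need Sullivan's deformation theorem [Su], in the quantitative form of [TV, §3]; see also [Lu]. It holds in all dimensions.

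**Theorem 2.2.** *Let $U\subset\mathbb R^n$ be open, $C\subset U$ compact and $\eta>0$. There is $\gamma>0$, and for each $L$ there is $L'$, with the following property. Every locally $L$-bi-Lipschitz embedding $h:U\to\mathbb R^n$ with $d_h\le\gamma$ agrees on $C$ with an $L'$-bi-Lipschitz map $\tilde h\in\mathcal B$ that is supported in a compact subset of $U$ and satisfies $d_{\tilde h}\le\eta$.*

The references deform $h$ to an embedding $h_1$ that is the identity on a neighborhood of $C$ and equals $h$ outside a compact set. Our form follows by taking $\tilde h=h_1^{-1}h$. Note that $\gamma$ does not depend on $L$.

The next lemma lets us perform infinitely many moves simultaneously. We use it without further mention.

**Lemma 2.3.** *Let $U_i$ be disjoint open sets. Suppose each $w_i\in\mathcal B$ is $L$-bi-Lipschitz, preserves $U_i$ and fixes $\partial U_i$ pointwise. Then the map equal to $w_i$ on $U_i$, and to the identity elsewhere, is an $L$-bi-Lipschitz element of $\mathcal B$.*

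*Proof.* Suppose $x$ and $y$ do not lie in a common $U_i$. Cut the segment $[x,y]$ where it first leaves the set containing $x$ and where it last enters the set containing $y$, if there are such sets. The cut points are fixed. For each of the at most three pieces, the distance between its endpoints grows by a factor at most $L$. The same applies to the inverse. ∎

**Lemma 2.4.** *For each ideal $\mathfrak a$, the set $G_{\mathfrak a}$ is a normal subgroup of level $\mathfrak a$. For each normal subgroup $N$, the level $\mathfrak a(N)$ is an ideal and $N\le G_{\mathfrak a(N)}$.*

*Proof.* If $h$ is $L$-bi-Lipschitz, then
$$d_{fg}\le d_f\circ g+d_g,\qquad d_{f^{-1}}=d_f\circ f^{-1},\qquad L^{-1}\,d_f\circ h\le d_{h^{-1}fh}\le L\,d_f\circ h.$$
This proves everything except $\mathfrak a\subset\mathfrak a(G_{\mathfrak a})$. If $d\in\mathfrak a$ is $\Lambda$-Lipschitz, then $x\mapsto x+d(x)e_1/(2\Lambda)$ belongs to $\mathcal B$ and has displacement $d/(2\Lambda)$. ∎

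A family of open balls $B_i$ is *separated* if the balls $\lambda B_i$ are pairwise disjoint for some $\lambda>1$. No condition is put on the radii.

**Proposition 2.5.** *Let $w\in\mathcal B$ be supported in the union of a separated family of balls $B_i$, of radii $r_i$.*

1. *The map $w$ is a commutator in $\mathcal B$.*
2. *Let $N$ be a normal subgroup of $G$. Suppose there are $d\in\mathfrak a(N)$ and points $y_i\in B_i$ with $d(y_i)\ge r_i$ for all $i$. Then $w\in N$.*

*Proof.* Take any points $y_i\in B_i$ and any $0<\eta<(\lambda-1)/2$. Let $U_i$ be the ball of radius $\eta r_i$ about $y_i$, and let $U=\bigcup U_i$. We first prove the following statement, which implies (1):

$(*)$ *$w$ is conjugate to a commutator of two maps supported in $U$.*

Identify each $U_i$ with the unit ball by a translation and a dilation. Let $D_i\subset U_i$ correspond to the ball of radius $1/10$ about $e_1/2$. Let $b$ act on every $U_i$ as a fixed radial bi-Lipschitz map that is supported in the unit ball and equals $x\mapsto x/2$ for $|x|\le3/4$. The balls $b^k(D_i)$, $k\ge0$, are disjoint, and $b^k$ is a similarity on $D_i$.

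There is $h\in\mathcal B$, supported in $\bigcup\lambda B_i$, with $h(B_i)\subset D_i$ for all $i$. Indeed, one can compress $B_i$ radially and then push it into $D_i$, with distortion depending only on $\lambda$ and $\eta$. Put $w'=hwh^{-1}$. The maps $b^kw'b^{-k}$ are uniformly bi-Lipschitz and have disjoint supports. Their product $a$ over all $k\ge0$ satisfies $[a,b]=w'$, which proves $(*)$.

We turn to (2). The map $w$ preserves each $B_i$, so we may partition the family into finitely many subfamilies and treat each separately. Write $d\le C+d_{f_1}+\dots+d_{f_m}$ with $f_j\in N$. On the balls with $r_i\le2C$ the displacement of $w$ is bounded, so we discard them. After partitioning the remaining balls, we may assume that a single $L$-bi-Lipschitz map $f\in N$ satisfies
$$d_f(y_i)\ge \frac{r_i}{2m}\quad\text{for all }i.$$
Choose $\eta$ so small that also $(L+1)\eta<1/(2m)$. Then $f(U_i)\cap U_i=\emptyset$.

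Join $i$ and $j$ by an edge if $U_j$ meets $f(U_i)$ or $f^{-1}(U_i)$. This graph may have unbounded degree, but a vertex has few neighbors of at least its own size. Indeed, if $j$ is a neighbor of $i$ with $r_j\ge r_i$, then $U_j$ contains a ball of radius $\eta r_i$ lying within distance $(L+2)\eta r_i$ of $f(y_i)$ or $f^{-1}(y_i)$. The $U_j$ are disjoint, so by volume there are at most $2(L+2)^n$ such neighbors.

Every finite subgraph can therefore be colored greedily, in order of decreasing radius, with at most $2(L+2)^n+1$ colors. By the de Bruijn–Erdős compactness theorem, so can the whole graph. Passing to one color class, we may assume that $f(U)\cap U=\emptyset$.

Take $a,b$ as in $(*)$. The map $fa^{-1}f^{-1}$ is supported in $f(U)$, so it commutes with both $a$ and $b$. Hence
$$[a,b]=[[a,f],b]\in N,$$
and so $w\in N$. ∎

## 3. The proofs of Theorems 1.1 and 1.2

On the line, a map can be cut into local pieces along its own orbits.

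*Proof of Theorem 1.1.* By Lemma 2.4, it suffices to show that $G_{\mathfrak a(N)}\le N$ for every normal subgroup $N$. Let $g\in\mathcal B$ be $L$-bi-Lipschitz, with $d_g\in\mathfrak a(N)$.

In each component $I$ of $\{x:g(x)\ne x\}$, choose an orbit of $g$ and list it in increasing order as $(x_j)_{j\in\mathbb Z}$. It cuts $I$ into *pieces* $[x_j,x_{j+1}]$. The lengths of consecutive pieces differ by a factor at most $L$, and $d_g(x_j)$ is the length of one of the two pieces adjacent to $x_j$.

Let $u$ fix $x_{5j-2}$ and $x_{5j+2}$, send $x_{5j}$ to $g(x_{5j})=x_{5j\pm1}$, and be affine between consecutive points of these three kinds. Do this in every $I$, and extend by the identity. The slopes are bounded above and below in terms of $L$, so $u\in\mathcal B$.

The map $u^{-1}g$ fixes every $x_{5j}$. Thus $g=uv'v''$, where $u$, $v'$ and $v''$ are supported respectively in the intervals
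$$(x_{5j-2},x_{5j+2}),\qquad(x_{10j},x_{10j+5}),\qquad(x_{10j+5},x_{10j+10}).$$

Let $P$ be an interval in one of these three families. It consists of at most five pieces. Each piece in $P$ or adjacent to $P$ has length at least $|P|/(5L^5)$. Two intervals of the same family in the same $I$ have a piece between them. So each family is separated, with $\lambda=1+1/(5L^5)$.

Moreover, $P$ contains a point $x_j$, and there $5L^5d_g(x_j)\ge|P|$. By Proposition 2.5, the maps $u,v',v''$ lie in $N$. Hence so does $g$. ∎

**Remark 3.1.** We have $QI^+(\mathbb R)=QI(\mathbb R_+)\times QI(\mathbb R_-)$. So the normal subgroups of $QI(\mathbb R_+)$ are the $G_{\mathfrak a}$ whose gauges are all bounded on $\mathbb R_-$.

The proper normal subgroups of $QI(\mathbb R)$ are the $G_{\mathfrak a}$ with $\mathfrak a$ invariant under $x\mapsto-x$. Indeed, suppose a normal subgroup $N$ contains an orientation reversing map $r$. Let $h$ equal $2x$ on $\mathbb R_+$ and $x$ on $\mathbb R_-$. Then $[h,r]\in N$ has linear displacement at both ends, so $N$ contains $QI^+(\mathbb R)$ and is the whole group.

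In higher dimensions we cut along a Whitney decomposition instead.

**Proposition 3.2.** *There is $\varepsilon_0=\varepsilon_0(n)>0$ with the following property. Let $\delta$ be a $1$-Lipschitz gauge, and let $f\in\mathcal B$ satisfy $d_f\le\varepsilon_0\delta$. Then $f$ is a finite product of elements of $\mathcal B$, each supported in a separated family of balls $B(x_i,r_i)$ with $r_i\le\delta(x_i)/4$.*

*Proof.* Put $m=8n$. Consider the maximal closed dyadic cubes $Q$ whose side $\ell_Q$ satisfies $m\ell_Q\le\min_Q\delta$. They tile the open set $\Omega=\{\delta>0\}$. Let $B_Q\supset3Q$ be the concentric open ball of radius $2\sqrt n\,\ell_Q$. This radius is at most a quarter of the value of $\delta$ at the center. By maximality and the Lipschitz condition,
$$m\ell_Q/2\le\delta\le3m\ell_Q\quad\text{on }2B_Q.\tag{1}$$

Call two cubes *neighbors* if their balls $2B_Q$ meet. By (1), neighbors have comparable sizes. So a cube has boundedly many neighbors, and they occur in only finitely many configurations up to similarity. Color the cubes with $c=c(n)$ colors so that neighbors receive different colors.

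Put $\rho_j=2^{-j-1}$. Let $W_j(\rho)$ be the union of the interiors of the cubes $(1+\rho)Q$, over all $Q$ of color at most $j$. We will construct maps $u_0=f,u_1,\dots,u_c$ in $\mathcal B$ such that
$$u_j=\mathrm{id}\ \text{ on }W_j(\rho_j),\qquad d_{u_j}\le\varepsilon_j\delta.$$
The constants $\varepsilon_j$ are chosen in decreasing order of $j$, starting with $\varepsilon_c=1$.

Suppose $u=u_{j-1}$ has been constructed, and let $Q$ have color $j$. Define
$$U_1=\operatorname{int}(1+\rho_{j-1})Q,\qquad U_2=W_{j-1}(\rho_{j-1})\cap\operatorname{int}3Q,\qquad U_3=\operatorname{int}3Q\setminus\tfrac74Q.$$
On $U=U_1\cup U_2\cup U_3$, let $h$ equal $u$ on $U_1$ and the identity on $U_2\cup U_3$. This is consistent, because $u=\mathrm{id}$ on $U_2$ and $U_1\cap U_3=\emptyset$.

By (1), $d_h\le3m\varepsilon_{j-1}\ell_Q$. If $3m\varepsilon_{j-1}<1/8$, then $u(U_1)$ misses $U_3$. Also $u(x)\in U_2$ forces $u(x)=x$. So $h$ is injective, and it is a locally bi-Lipschitz embedding with the same constant as $u$.

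Apply Theorem 2.2, after rescaling $Q$ to the unit cube, with $\eta=\varepsilon_j/4$ and
$$C=(1+\rho_j)Q\ \cup\ \big(\overline{W_{j-1}(\rho_j)}\cap2Q\big)\ \cup\ \partial(2Q).$$
Only finitely many rescaled pairs $(U,C)$ occur. Hence there is $\varepsilon_{j-1}\le\varepsilon_j/2$, depending only on $n$, $j$ and $\varepsilon_j$, for which the theorem applies to all $Q$ of color $j$. The resulting maps $\tilde h$ are uniformly bi-Lipschitz and fix $\partial(2Q)$ pointwise.

Let $w_j$ equal $\tilde h$ on each such cube $2Q$ and the identity elsewhere, and put $u_j=w_j^{-1}u$. By the choice of $C$, the map $u_j$ is the identity on $W_j(\rho_j)$. Furthermore $d_{w_j^{-1}}\le\eta\delta$ and $\delta\circ u\le2\delta$, so
$$d_{u_j}\le(\varepsilon_{j-1}+2\eta)\delta\le\varepsilon_j\delta.$$

Finally, $u_c$ is the identity on $\Omega$ and has zero displacement off $\Omega$. Thus $f=w_1\cdots w_c$, and $w_j$ is supported in the separated family of balls $B_Q$ of color $j$. ∎

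Propositions 2.5 and 3.2 together give the following.

**Corollary 3.3.** *Let $N$ be a normal subgroup of $G$, and let $\delta\in\mathfrak a(N)$ be $1$-Lipschitz. Then $N$ contains every $f$ with $d_f\le\varepsilon_0\delta$.*

*Proof of Theorem 1.2.* Let $f\in G_{\mathfrak a(N)}$. By regularity, $d_f$ is bounded by an $\varepsilon_0$-Lipschitz gauge $d\in\mathfrak a(N)$. Apply Corollary 3.3 with $\delta=d/\varepsilon_0$. ∎

## 4. The proof of Theorem 1.3

In this section all maps fix the origin. Every class in $G$ has such a representative. Call $f$ *small* if $d_f(x)\le\varepsilon_0|x|$ for all $x$, and let $E\le G$ be the subgroup generated by the small maps.

**Lemma 4.1.** *The subgroup $E$ is normal in $G$, lies in $[G,G]$, and contains the dilations. Every normal subgroup whose level contains the gauge $|x|$ contains $E$.*

*Proof.* The last assertion is Corollary 3.3, and a dilation is a product of small dilations. By Proposition 3.2, a small map is a product of maps $w$, each supported in a separated family of balls $B(x_i,r_i)$ with $r_i\le|x_i|/4$. Each such $w$ is a commutator, by Proposition 2.5.

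For normality we use the Alexander trick. Suppose $w$ is $L$-bi-Lipschitz. In each ball, conjugate $w$ by the homothety of ratio $t\in(0,1]$ about the center. Call the resulting map $w_t$, and put $w_0=\mathrm{id}$. In coordinates centered at $x_i$ we have $w_t(x)=x+t\phi(x/t)$, where $\phi$ is $(L+1)$-Lipschitz, bounded by $2r_i$, and vanishes for $|x|\ge r_i$. Hence
$$|w_t-w_s|\le(L+3)\,r_i\,|t-s|\quad\text{on }B(x_i,r_i).$$
So for every $\eta>0$, the map $w$ is a product of maps with displacement at most $\eta|x|$. Conjugating such a map by an $L_1$-bi-Lipschitz map gives displacement at most $L_1^2\eta|x|$. Thus every conjugate of $w$ lies in $E$. ∎

A *shell* is a set $\{a<|x|<b\}$ with $0<a<b<\infty$. Write $A_R=\{1/R<|x|<R\}$, and let $K$ be the group of elements of $\mathcal B$ that are supported in some shell. The next lemma is a form of the bi-Lipschitz annulus theorem [Su, TV]. We include a proof.

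**Lemma 4.2.** *For every $L$ there are $L'$ and $R$ such that every $L$-bi-Lipschitz $f\in\mathcal B$ fixing $0$ agrees on the unit sphere with an $L'$-bi-Lipschitz map supported in $A_R$.*

*Proof.* We first show that a single $f$ agrees on $A_2$ with an element of $K$. Let $p$ be a point where $f$ is differentiable, and put
$$f_t(x)=\frac{f(tx+(1-t)p)-f((1-t)p)}{t},\qquad 0<t\le1.$$
These maps are $L$-bi-Lipschitz and fix $0$. We have $f_1=f$, and $f_t$ tends locally uniformly to $Df(p)\in GL_n^+(\mathbb R)$ as $t\to0$. Continuing inside $GL_n^+(\mathbb R)$, we obtain a path from the identity to $f$ through $L_1$-bi-Lipschitz maps fixing $0$, for some $L_1$.

Subdivide this path finely, and apply Theorem 2.2 to each map $f_{t_{i+1}}f_{t_i}^{-1}$, with $C=\overline{A_{2L_1}}$ and $U=A_{3L_1}$. The product of the resulting elements of $K$ agrees with $f$ on $A_2$.

For uniformity, let $\gamma$ be given by Theorem 2.2 for the unit sphere inside $U=A_2$. By the Arzelà–Ascoli theorem, there are finitely many $L$-bi-Lipschitz maps $F_i\in\mathcal B$ fixing $0$ such that, for each $f$ under consideration, some $F_i^{-1}f$ has displacement at most $\gamma$ on $A_2$. Then $F_i^{-1}f$ agrees on the sphere with a map $h$ supported in $A_2$, whose bi-Lipschitz constant depends only on $L$ and $n$. Choose $g_i\in K$ agreeing with $F_i$ on $A_2$. Then $f=g_ih$ on the sphere. ∎

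For $g\in K$, put $g_{(k)}(x)=2^kg(2^{-k}x)$. Suppose $g$ is supported in a shell $A$, and $S\subset\mathbb N$ is such that the shells $2^kA$, $k\in S$, are disjoint. We then write
$$g^S=\prod_{k\in S}g_{(k)}.$$
Since $x\mapsto2x$ lies in $E$ and conjugates $g^S$ to $g^{S+1}$, we have
$$g^{S+1}\equiv g^S\pmod E.\tag{2}$$

**Proposition 4.3.** *In every dimension, $G/E$ is abelian and is generated by the maps $g^S$. In particular $E=[G,G]$.*

*Proof.* Let $f$ be $L$-bi-Lipschitz. Take $R$ from Lemma 4.2 and an integer $M$ with $2^M>R^2$. Apply the lemma to $2^{-k}f(2^k\,\cdot)$ for every $k\in M\mathbb N$, and rescale back. This gives a map $u$, supported in the disjoint shells $2^kA_R$, which agrees with $f$ on all the spheres $|x|=2^k$, $k\in M\mathbb N$.

The map $u^{-1}f$ fixes these spheres pointwise, so it preserves the shells between consecutive ones. Up to a map supported in the unit ball, it is the product of its restrictions to the even-numbered and the odd-numbered shells.

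Thus $f$ is, in $G$, a product of three maps of the form $\prod_{k\in S}(h_k)_{(k)}$. In each of them, the $h_k$ are uniformly bi-Lipschitz and supported in one shell $A$, and the shells $2^kA$ are disjoint. By Arzelà–Ascoli, there are a finite partition $S=S_1\sqcup\dots\sqcup S_q$ and maps $g_1,\dots,g_q$ supported in $A$ such that $g_i^{-1}h_k$ is small whenever $k\in S_i$. So the product equals $g_1^{S_1}\cdots g_q^{S_q}$ times a small map. This proves the claim about generators.

Now fix $g,h\in K$ and a large even integer $M$. By splitting into residue classes modulo $M$ and using (2), it suffices to show that $g^S$ and $h^{S'}$ commute modulo $E$ when $S,S'\subset M\mathbb N$. But $h^{S'}\equiv h^{S'+M/2}$, and this last map and $g^S$ have disjoint supports. ∎

So far no assumption on the dimension has been made. We now quote two facts from topology.

**(T1)** If $n\ne4$, every homeomorphism of $\mathbb R^n$ is a uniform limit of locally bi-Lipschitz homeomorphisms [Su], [TV, §4].

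**(T2)** Consider homeomorphisms of $\mathbb R^n$ supported in a shell, up to isotopy supported in a shell. The resulting group is trivial for $n=1$. It is infinite cyclic, generated by a Dehn twist, for $n=2$. It has order two for $n=3$ and $n\ge5$.

Indeed, isotopy extension and the Alexander trick identify the group in (T2) with $\pi_1TOP(n)$. This equals $\pi_1O(n)$ classically for $n\le2$, by [Ha] for $n=3$, and by [KS, Essay V] for $n\ge5$.

**Lemma 4.4.** *Let $n\ne4$. If $g\in K$ is isotopic to the identity through homeomorphisms supported in a shell $A$, then $g$ is a product of small elements of $K$.*

*Proof.* Choose a shell $A'\supset\overline A$. We claim that every homeomorphism $h$ supported in $A$ is a uniform limit of elements of $K$ supported in $A'$.

Let $h'$ be a close approximation of $h$ given by (T1). It is close to the identity near $\partial A'$. By Theorem 2.2, it agrees on $\partial A'$ with some $\tilde h\in\mathcal B$ that is uniformly close to the identity. Restrict $\tilde h^{-1}h'$ to $A'$ and extend by the identity. This proves the claim.

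Now subdivide the isotopy finely and approximate its stages. We obtain $g_0=\mathrm{id},g_1,\dots,g_q=g$ in $K$, all supported in $A'$, with consecutive maps uniformly close. Then each $g_{i+1}g_i^{-1}$ is small. ∎

*Proof of Theorem 1.3.* We write $G/E$ additively. Any one of its elements is a sum of finitely many classes $g^S$. Choose a shell $A$ supporting these maps $g$ and the finitely many factors that Lemma 4.4 will provide below. Choose $M$ so that the shells $2^{Mk}A$ are disjoint. By splitting into residue classes and using (2), we may assume that each $S$ has the form $MT$ with $T\subset\mathbb N$.

For $g$ supported in $A$, let $\mu_g(T)$ be the class of $g^{MT}$. This is finitely additive in $T$, so it extends to a homomorphism
$$\mu_g:\ell^\infty(\mathbb N,\mathbb Z)\to G/E.$$
We have $\mu_{gh}=\mu_g+\mu_h$, and $\mu_g=0$ if $g$ is small. By (2), $\mu_g$ is invariant under the right shift. A sequence with bounded partial sums is the difference between its sequence of partial sums and the right shift of that sequence. Therefore
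$$\mu_g(a)=0\quad\text{whenever }a\text{ has bounded partial sums}.\tag{3}$$
This is the cancellation familiar from uniformly finite homology [BW].

If $n=1$, then $\mu_g=0$ by (T2) and Lemma 4.4.

If $n=3$ or $n\ge5$, the same two results give $2\mu_g=\mu_{g^2}=0$. Let $a\in\ell^\infty(\mathbb N,\mathbb Z)$ have partial sums $s_k$, and let $a'$ be the sequence with partial sums $\lfloor s_k/2\rfloor$. Then $a'$ is bounded, and $a-2a'$ has bounded partial sums. By (3), $\mu_g(a)=2\mu_g(a')=0$.

In all these cases $G=E=[G,G]$.

Now let $n=2$. The branch $\theta_f$ exists because $f$ preserves orientation, and it is Lipschitz for the cylindrical metric $|dz|/|z|$. Up to an additive constant,
$$\theta_{fg}=\theta_f\circ g+\theta_g,$$
and $g$ has bounded displacement in the cylindrical metric. So $\Theta$ is a homomorphism to $V$. If $d_f$ is bounded, then $f(z)/z\to1$ at infinity and $\Theta(f)=0$. Hence $\Theta$ is defined on $G$, and so on $G/E$. It is onto, because $re^{i\varphi}\mapsto re^{i(\varphi+\theta(\log_2r))}$ is bi-Lipschitz for every Lipschitz function $\theta$.

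Let $\tau$ be the Dehn twist that rotates the circle of radius $r\in[1,2]$ by the angle $2\pi(r-1)$. By (T2) and Lemma 4.4, each $\mu_g$ is an integer multiple of $\mu_\tau$. So the given element of $G/E$ has the form $\mu_\tau(a)$. Up to a bounded error, the term of index $Mk$ in $\Theta(\mu_\tau(a))$ is
$$2\pi(a_0+\dots+a_{k-1}).$$
If $\Theta(\mu_\tau(a))=0$, these sums are bounded, and $\mu_\tau(a)=0$ by (3). Thus $\Theta:G/E\to V$ is an isomorphism. ∎

## 5. Simple quotients

For a scale ideal $\mathcal S$, let $\mathfrak a_{\mathcal S}$ be the set of gauges $d$ with $S(d,\varepsilon)\in\mathcal S$ for all $\varepsilon>0$. This is an ideal, because an element of $\mathcal B$ changes $\log|x|$ by a bounded amount for large $|x|$. Hence $G_{\mathcal S}=G_{\mathfrak a_{\mathcal S}}$ is normal.

Write $Z_k=\{2^k\le|x|\le2^{k+1}\}$. For $S\subset\mathbb N$, the distance to the complement of $\bigcup_{k\in S}Z_k$ is a gauge, and it lies in $\mathfrak a_{\mathcal S}$ exactly when $S\in\mathcal S$. By Lemma 2.4,
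$$G_{\mathcal S}\le G_{\mathcal S'}\iff\mathcal S\subset\mathcal S'.\tag{4}$$

**Proposition 5.1.** *Let $n\ge2$. Every normal subgroup $N$ of $G$ either contains $[G,G]$, or is contained in $G_{\mathcal S}$ for some maximal proper scale ideal $\mathcal S$.*

*Proof.* Let $\mathcal S_0$ consist of the subsets of the sets $S(d,\varepsilon)$, for $d\in\mathfrak a(N)$ and $\varepsilon>0$. The level contains the constants and is closed under sums and precomposition with dilations, so $\mathcal S_0$ is a scale ideal. Clearly $N\le G_{\mathcal S_0}$. If $\mathcal S_0$ is proper, we conclude by Zorn's lemma.

Otherwise there are $d\in\mathfrak a(N)$, $\varepsilon>0$ and points $y_k\in Z_k$ with $d(y_k)>\varepsilon2^k$ for all $k$. If $d$ is $\Lambda$-Lipschitz, then $d\ge\varepsilon2^{k-1}$ on the ball of radius $\varepsilon2^{k-1}/\Lambda$ about $y_k$.

Since $n\ge2$, any point of $Z_k$ can be sent to $y_k$ by an element of the compact set $[1/2,2]\cdot SO(n)$. So this set has a finite subset $\Sigma$, independent of $k$, such that every point of $Z_k$ is sent into that ball by some $s\in\Sigma$. Then
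$$\sum_{s\in\Sigma}d(sx)\ge\frac{\varepsilon}{4}|x|\quad\text{for }|x|\ge1.$$
Thus $|x|\in\mathfrak a(N)$. By Lemma 4.1 and Proposition 4.3, $N$ contains $[G,G]$. ∎

*Proof of Corollary 1.4.* For $n=3$ and $n\ge5$, the group $G$ is perfect. So every proper normal subgroup lies in some $G_{\mathcal S}$ with $\mathcal S$ maximal proper. By (4), these groups are proper and pairwise incomparable. They are therefore exactly the maximal normal subgroups.

For the half-line, the proof of Proposition 5.1 works with dilations alone, and Theorem 1.1 replaces the last step. The same conclusion follows.

Finally, let $n=2$ and suppose $N$ is a maximal normal subgroup. The divisible abelian group $V$ has no simple quotient, so $N$ does not contain $[G,G]$. Hence $N=G_{\mathcal S}$ for a proper scale ideal $\mathcal S$.

The complement of each $S\in\mathcal S$ contains arbitrarily long intervals, for otherwise a finite set and finitely many shifts of $S$ would cover $\mathbb N$. Consider the uniform measures on such intervals, as a net indexed by $S$ and by the length. A weak-$*$ cluster point is a shift invariant mean $\nu$ on $\mathbb N$ that vanishes on every member of $\mathcal S$. Define
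$$\chi(f)=\nu\big(k\mapsto\theta_f(2^{k+1})-\theta_f(2^k)\big).$$
This is the composition of $\Theta$ with a non-zero linear functional on $V$, so it is a homomorphism of $G$ onto $\mathbb R$.

Let $f\in G_{\mathcal S}$ and $0<\varepsilon<1$. For $k\notin S(d_f,\varepsilon)$ we have $|f(z)/z-1|\le\varepsilon$ on $Z_k$, so the $k$-th increment has absolute value at most $\pi\varepsilon$. Since $\nu$ vanishes on $S(d_f,\varepsilon)$ and $\varepsilon$ is arbitrary, $\chi(f)=0$. The simple group $G/N$ therefore maps onto $\mathbb R$, which is impossible. ∎
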